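# A Direct Approach to Nonlinear Filtering with Volterra Gaussian Noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cass, Crisan and Iannucci that signal–observation systems driven by Volterra Gaussian processes are globally well posed. The proof is a single contraction in the space of continuous paths. It is deterministic, covers the Young and rough regimes together, and needs fewer hypotheses. We then solve their rough Zakai equation by a gauge transformation and a time change. Finally, under amended hypotheses, we obtain a smooth conditional density without a Norris lemma. Two counterexamples show that an amendment is necessary, and that the Zakai solution need not be the density of the filter.

## 1. Introduction

In a filtering problem one observes a process $Y$ and seeks the law of a hidden signal $X$. If $\mathcal Y_t$ is the completed $\sigma$-field generated by $(Y_s)_{s\le t}$, the object of study is
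$$\pi_t(\phi)=\mathbb E[\phi(X_t)\mid\mathcal Y_t].$$
Noise with memory can be modelled by a Volterra Gaussian process $I_t=\int_0^tK(t,s)\,dV_s$, with $V$ a Brownian motion. Coutin and Decreusefond [CD] treated fractional Brownian noise with $H\ge1/2$. Cass, Crisan and Iannucci [CCI] reached the rough regime through the system
$$\begin{pmatrix}X_t\\Y_t\end{pmatrix}=\begin{pmatrix}x_0\\Kf(X,Y)(t)\end{pmatrix}+\int_0^t\begin{pmatrix}\sigma(X,Y)&0\\0&\mathbb 1\end{pmatrix}d\mathbf I. \tag{1.1}$$
Here $Kh(t)=\int_0^tK(t,s)h_s\,ds$, and $\mathbf I$ is the rough path lift of the noise $I=(B,U)$.

The theorem on which their theory rests is the global well-posedness of (1.1) [CCI, Theorem 3.5]. Their proof begins with a fixed point in controlled paths, as do the treatments of path-dependent equations in [An, KNP]. In the rough regime this gives only local existence, because the radii of successive balls may diverge. They therefore construct a weak solution by Girsanov's theorem and develop a Yamada–Watanabe theorem on rough path space.

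Our main result, Theorem 3.3, proves their theorem in full without any of these steps. Since $f$ is bounded, every possible drift $Kf(X,Y)$ lies in one fixed ball of the Cameron–Martin space. On that ball, the solution with a *prescribed* drift has a single Lipschitz constant. The Volterra property then makes Picard iteration on the drift converge on all of $[0,T]$. The device of treating a drift as an extra Young driver is standard [FV], and we recognise solutions by their Euler expansion, following Davie [Da] and Bailleul [Ba].

We also address the other three theorems of [CCI].

- **Well-posedness of the Zakai equation** (their Theorem 6.5) is proved in full. Their extension of the rough viscosity theory of [FO] is replaced by Clark's gauge transformation [Cl] and the Feynman–Kac formula. A related use of that formula appears in [DFS].
- **Smoothness of the conditional density** (their Theorem 7.10) is proved under amended hypotheses, not the printed ones. Their proof combines [NZ] with the interpolation inequality, Hölder roughness and Norris lemma of [HP, CHLT]. Ours uses finitely many shifts in the manner of Bismut [Bi], the expansion of pulled-back vector fields from [AG], and an elementary sublevel estimate [CCW]. A different substitute for the Norris lemma, for polynomial equations, is given in [HM].
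- **Identification of the Zakai solution with the filter** (their Theorem 6.14) is false for fractional Brownian motion with $H>1/2$.

Section 2 lists the standard facts we use. Sections 3, 4 and 5 treat well-posedness, the Zakai equation and the density. Appendix A compares hypotheses, and Appendix B contains the counterexamples. No result of [CCI] is used in the proofs.

## 2. Preliminaries

### 2.1 Facts from rough path theory

Fix $p\in[1,4)$ and put $\kappa=\lfloor p\rfloor$. All paths are continuous, and rough paths are weakly geometric. We write $\|\cdot\|_{p;[s,t]}$ for the homogeneous $p$-variation norm. Lipschitz continuity in a rough path refers to the inhomogeneous $p$-variation distance.

Regard vector fields $g_1,\dots,g_d$ as first-order operators. For a word $w=i_1\cdots i_k$ let $D_w=g_{i_1}\circ\cdots\circ g_{i_k}$ and $g_w=D_w\mathrm{Id}$. The Euler increment of a $p$-rough path $\mathbf x$ is
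$$E_{s,t}(z)=\sum_{1\le|w|\le\kappa}g_w(z)\,\mathbf x^w_{s,t}.$$

**(R1) Equations without drift** [FV, Theorems 10.14 and 10.26, Corollary 10.15]. If $g\in C_b^{\kappa+1}$, the equation $dZ=g(Z)\,d\mathbf x$ has a global flow $\Phi_{s,t}$, and
$$|\Phi_{s,t}(z)-z-E_{s,t}(z)|\le C\|\mathbf x\|_{p;[s,t]}^{\kappa+1}.$$
The constant depends on $g$ only through its $C_b^\kappa$ norm. The map $(z,\mathbf x|_{[s,t]})\mapsto\Phi_{s,t}(z)$ is Lipschitz, with a constant depending only on $p$ and on bounds for $\|\mathbf x\|_p$ and $\|g\|_{C_b^{\kappa+1}}$.

**(R2) Young pairing** [FV, Section 9.4]. Let $1\le q\le p$ with $1/p+1/q>1$, and let $A$ have finite $q$-variation. Then $\mathbf x$ and $A$ have a joint $p$-rough path $(\mathbf x,A)$, whose new coordinates are Young integrals. The pairing is bounded and Lipschitz on bounded sets. Its coordinates of length at least two that involve $A$ are
$$O\big((\|\mathbf x\|_{p;[s,t]}^p+\|A\|_{q;[s,t]}^q)^{1/p+1/q}\big).$$
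When the dimensions agree, adding the two components gives the translate $T_A\mathbf x$. It satisfies $T_AT_{A'}=T_{A+A'}$ and $\|T_A\mathbf x\|_p\le C(\|\mathbf x\|_p+\|A\|_q)$.

**(R3) Smooth flows** [FV, Section 11.2]. If $g\in C_b^\infty$, each $\Phi_{s,t}$ is a diffeomorphism. For every $n$, the maps $\mathbf x\mapsto\Phi_{s,t}^{\pm1}-\mathrm{Id}\in C_b^n$ are bounded and uniformly continuous on bounded sets, uniformly in $s,t$.

**(R4) Sewing estimate.** Let $\omega$ be finite and superadditive, and let $\theta>1$. Suppose that $|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\le\omega(s,t)^\theta$ for $s\le u\le t$. Then every Riemann sum of $\Xi$ over $[s,t]$ is within $C_\theta\,\omega(s,t)^\theta$ of $\Xi_{s,t}$. This is Young's point-removal bound.

### 2.2 Volterra Gaussian rough paths

Let $I=(B,U)$ have $d=d_B+d_Y$ independent components, each a continuous Volterra Gaussian process with kernel $K$. Let $x_0$ be independent of $I$, and let $(\mathcal F_t)$ be the augmented filtration of $(x_0,I)$. We write $\mathfrak H$ for the Cameron–Martin space, in any dimension. For $h\in\mathfrak H$, $I(h)$ is the first-chaos variable with $h_t=\mathbb E[I(h)I_t]$.

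The following standing assumption is Conditions 2.8 and 3.2 of [CCI].

**Condition 2.1.** Either $p<2$ and $I$ is almost surely a geometric $p$-rough path, or the covariance of $I$ has finite two-dimensional $\rho$-variation with $2\le2\rho<p<4$. Moreover, $\|h\|_q\le C\|h\|_{\mathfrak H}$ for some $q\ge1$ with $1/p+1/q>1$.

We may assume $q\le p$. This is automatic for $p\ge2$. For $p<2$, Fernique's theorem gives $\mathbb E\|I\|_p^2<\infty$, and $\|h\|_p\le(\mathbb E\|I\|_p^2)^{1/2}\|h\|_{\mathfrak H}$, so $q=p$ is allowed.

The canonical lift $\mathbf I$ is adapted and $\|\mathbf I\|_p$ has all moments [FV, Chapter 15]. Since $Kh(t)=\mathbb E[I_t\int_0^Th\cdot dV]$, we have $\|Kh\|_{\mathfrak H}\le\|h\|_{L^2}$. Applying this to $h\mathbb 1_{[0,t]}$ gives
$$\|Kh\|_{q;[0,t]}\le C\|h\|_{L^2([0,t])}. \tag{2.1}$$

Two further facts are needed only in Section 5.

**(G1)** Almost surely, the lift of $I+h$ equals $T_h\mathbf I$ for all $h\in\mathfrak H$ [FV, Lemma 15.58]. Hence the Cameron–Martin formula reads
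$$\mathbb E F(T_h\mathbf I)=\mathbb E\big[F(\mathbf I)\,e^{I(h)-\|h\|_{\mathfrak H}^2/2}\big].$$

**(G2)** The interval $[0,T]$ can be cut into $\mathcal N$ pieces on each of which $\|\mathbf I\|_p\le1$, where $\mathbb Ee^{c\mathcal N}<\infty$ for all $c$ [CLL, Theorem 6.3]. For $p<2$ this follows from $\mathcal N\le1+\|I\|_p^p$ and Fernique's theorem.

## 3. Setup and well-posedness of the signal–observation system

Put $Z=(X,Y)$, $z_0=(x_0,0)$, $b=(0,f)$ and $g=\operatorname{diag}(\sigma,\mathbb 1)$. Then (1.1) is the case $\mathbf x=\mathbf I$ of
$$Z_t=z_0+Kb(Z)(t)+\int_0^tg(Z)\,d\mathbf x. \tag{3.1}$$
As in [CCI], fix $p_*>p$ such that $q\le p_*/\kappa$ and $\kappa/p_*+1/p>1$.

**Definition 3.1.** Let $A$ have finite $q$-variation, with $A_0=0$. A path $Z$ is a *solution with drift $A$* if the following hold.

1. For $0\le|w|<\kappa$, the remainder
$$g_w(Z_t)-\sum_{|v|<\kappa-|w|}g_{vw}(Z_s)\,\mathbf x^v_{s,t}$$
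has finite $p_*/(\kappa-|w|)$-variation.
2. For every $t$, we have $Z_t=z_0+A_t+\lim\sum_jE_{t_j,t_{j+1}}(Z_{t_j})$, the limit being over partitions of $[0,t]$ with vanishing mesh.

A solution of (3.1) is a solution with drift $Kb(Z)$.

This is [CCI, Definition 3.1] in coordinates. By the chain rule, that definition forces the Gubinelli derivatives of $Z$ to be the $g_w(Z)$. Item 1 then says that $Z\in\mathscr D_{\mathbf x,p_*}$, and the limit in item 2 is the rough integral.

We first check that a prescribed drift can be treated as part of the driver. Let $\Psi_{s,t}$ be the flow driven by $(\mathbf x,A)$ along the fields $g_i$ and the constant coordinate fields.

**Lemma 3.2.** If $g\in C_b^{\kappa+1}$, then $\Psi_{0,\cdot}(z_0)$ is the unique solution with drift $A$.

*Proof.* Let $\omega(s,t)$ be finite and superadditive, with $\omega\ge\|\mathbf x\|_{p;[s,t]}^p+\|A\|_{q;[s,t]}^q$. We write $O(\omega^{1+})$ for $O(\omega(s,t)^\theta)$ with some $\theta>1$. If $r_{s,t}=O(\omega^{1+})$ tends to zero uniformly as $t-s\to0$, then
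$$\sum_j|r_{t_j,t_{j+1}}|\le C\,\omega(0,T)\max_j|r_{t_j,t_{j+1}}|^{1-1/\theta}\longrightarrow0$$
as the mesh vanishes. By (R1) and (R2), uniformly in $z$,
$$\Psi_{s,t}(z)=z+A_{s,t}+E_{s,t}(z)+O(\omega^{1+}). \tag{3.2}$$

Suppose that a path $Z$ satisfies
$$Z_{s,t}=\sum_{1\le|w|<\kappa}g_w(Z_s)\,\mathbf x^w_{s,t}+O(\omega^{\kappa/p_*}). \tag{3.3}$$
Let $1\le m\le\kappa$, and let $F$ have bounded derivatives of orders $1,\dots,m$. Taylor's formula gives
$$F(Z_t)=\sum_{|v|<m}D_vF(Z_s)\,\mathbf x^v_{s,t}+O(\omega^{m/p_*}). \tag{3.4}$$
Here $m\le3$, and the case $m=3$ uses the identity $\mathbf x^i\mathbf x^j=\mathbf x^{ij}+\mathbf x^{ji}$.

*Existence.* Let $Z=\Psi_{0,\cdot}(z_0)$. Since $\kappa/p_*\le\min(1/q,\kappa/p)$, (3.2) implies (3.3). Item 1 is then (3.4) with $F=g_w$ and $m=\kappa-|w|$. Item 2 follows by summing (3.2) over a partition.

*Uniqueness.* Let $Z$ be any solution. After enlarging $\omega$, item 1 for the empty word gives (3.3). Put $\Xi_{s,t}=E_{s,t}(Z_s)$. Chen's relation yields
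$$\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=\sum_{1\le|w|\le\kappa}\Big(g_w(Z_u)-\sum_{|v|\le\kappa-|w|}g_{vw}(Z_s)\,\mathbf x^v_{s,u}\Big)\mathbf x^w_{u,t}.$$
By (3.4) with $m=\kappa+1-|w|$, this is $O(\omega^{\kappa/p_*+1/p})=O(\omega^{1+})$. Hence (R4), item 2 and (3.2) give $Z_t-\Psi_{s,t}(Z_s)=O(\omega^{1+})$.

The maps $\Psi_{s,t}$ are uniformly Lipschitz. Telescoping along a partition of $[0,t]$, we obtain
$$|Z_t-\Psi_{0,t}(z_0)|\le C\sum_j|Z_{t_{j+1}}-\Psi_{t_j,t_{j+1}}(Z_{t_j})|\longrightarrow0.\qquad\square$$

**Theorem 3.3 (Global well-posedness).** Assume Condition 2.1. Let $b$ be bounded and Lipschitz, and let $g\in C_b^{\kappa+1}$. For every $z_0$ and every $p$-rough path $\mathbf x$, equation (3.1) has exactly one solution on $[0,T]$. For each $t$, its restriction to $[0,t]$ is a locally Lipschitz function of $(z_0,\mathbf x|_{[0,t]})$ in the supremum norm.

In particular, (1.1) has an $(\mathcal F_t)$-adapted solution $Z\in\mathscr D_{\mathbf I,p_*}$. It is defined, and unique path by path, on the full-measure set where $\mathbf I$ exists.

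*Proof.* For a continuous path $z$, let $\mathcal M(z)$ be the solution with drift $Kb(z)$. By Lemma 3.2, the solutions of (3.1) are exactly the fixed points of $\mathcal M$.

By (2.1), all these drifts satisfy $\|Kb(z)\|_q\le C\sqrt T\|b\|_\infty$. Thus (R1) and (R2) provide one Lipschitz constant, valid for all $z,z'$ and $t$. Using (2.1) again,
$$|\mathcal M(z)_t-\mathcal M(z')_t|\le C\big\|K\big(b(z)-b(z')\big)\big\|_{q;[0,t]}\le L\Big(\int_0^t|z_s-z'_s|^2\,ds\Big)^{1/2}.$$
In the equivalent norm $\sup_te^{-\lambda t}|z_t|$, the map $\mathcal M$ therefore has Lipschitz constant at most $L/\sqrt{2\lambda}$. For $\lambda=2L^2$ it is a contraction of $C([0,T])$, so it has a unique fixed point.

The constant $L$ is uniform for bounded $\|\mathbf x\|_p$, and on such sets $\mathcal M(z)$ is Lipschitz in $(z_0,\mathbf x)$, uniformly in $z$. The fixed point inherits this property. Its restriction to $[0,t]$ is the fixed point of the same problem on $[0,t]$, which proves the remaining assertions. $\square$

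This contains [CCI, Theorem 3.5], together with the uniqueness statement in their Appendix B. Their Condition 3.3 on the range of $K^*$ is not needed, and $f\in C_b^2$ is weakened to bounded and Lipschitz.

## 4. The Zakai equation

In this section $X$, $Y$ and $B$ are scalar. Let
$$\mathcal A_y^*u=\tfrac12(\sigma^2u)_{xx}-\tfrac12(\sigma\sigma_xu)_x=\tfrac12\sigma^2u_{xx}+a_1u_x+a_0u,$$
where $a_1=\frac32\sigma\sigma_x$ and $a_0=\frac12(\sigma\sigma_x)_x$. Omitting the factors $\frac12$, as [CCI] do in places, amounts to doubling the clock $c$ below.

Let $\mathbf y$ be a $p$-rough path above a pair $(Y,W)$, and let $c$ be continuous and non-decreasing with $c_0=0$. In the filtering model, $W$ is the Brownian motion underlying $Y$ and $c_t=\operatorname{Var}B_t$.

An *approximation* consists of $C^1$ paths $(Y^\epsilon,W^\epsilon,c^\epsilon)$ converging uniformly to $(Y,W,c)$. We require that the lifts of $(Y^\epsilon,W^\epsilon)$ converge to $\mathbf y$, and that $c^\epsilon_0=0$ and $\dot c^\epsilon\ge0$. (The last two requirements are also used in the proof in [CCI].) Let $\varrho^\epsilon$ be the bounded viscosity solution of
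$$\partial_t\varrho^\epsilon=\dot c^\epsilon_t\,\mathcal A^*_{Y^\epsilon_t}\varrho^\epsilon+\big(f(x,Y^\epsilon_t)\dot W_t^\epsilon-\tfrac12f(x,Y^\epsilon_t)^2\big)\varrho^\epsilon,\qquad\varrho^\epsilon(0,\cdot)=\varrho_0. \tag{4.1}$$
Following [CCI], a continuous $\varrho$ *solves the rough Zakai equation* if $\varrho^\epsilon\to\varrho$ locally uniformly for every approximation.

We use one classical fact. A linear, possibly degenerate, parabolic equation with bounded continuous coefficients that are Lipschitz in $x$, and with bounded uniformly continuous initial data, has a unique bounded viscosity solution. That solution is given by the Feynman–Kac formula [CIL; PR, Chapter 3].

**Theorem 4.1.** Let $f,\sigma\in C_b^{\kappa+3}(\mathbb R^2)$, and let $\varrho_0$ be bounded and uniformly continuous. The rough Zakai equation has a unique solution, and
$$\sup_{t\le T}\|\varrho(t,\cdot)\|_\infty\le C\|\varrho_0\|_\infty.$$
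Here $C$ depends on $f,\sigma,p,T,c_T$ and $\|\mathbf y\|_p$.

*Proof. Step 1: the gauge.* Put
$$G^\epsilon(t,x)=\int_0^tf(x,Y^\epsilon_s)\,dW^\epsilon_s-\tfrac12\int_0^tf(x,Y^\epsilon_s)^2\,ds.$$
The $j$-th $x$-derivative of the first integral is the second component of an equation driven by $(Y^\epsilon,W^\epsilon)$ along the fields $(1,0)$ and $(0,\partial_x^jf(x,\cdot))$. By (R1), $\partial_x^jG^\epsilon$ is bounded uniformly in $(\epsilon,t,x)$ for $j\le3$. For $j\le2$, it converges uniformly to a limit $\partial_x^jG$ that does not depend on the approximation.

Multiplication by $e^{-G^\epsilon}$ preserves $C^{1,2}$ test functions. Hence $v^\epsilon=e^{-G^\epsilon}\varrho^\epsilon$ is the bounded viscosity solution of
$$\partial_tv^\epsilon=\dot c^\epsilon_t\big(\tfrac12(\sigma^\epsilon)^2v^\epsilon_{xx}+\beta^\epsilon v^\epsilon_x+\gamma^\epsilon v^\epsilon\big),\qquad v^\epsilon(0,\cdot)=\varrho_0.$$
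With $\sigma,a_0,a_1$ evaluated at $(x,Y_t^\epsilon)$, the coefficients are
$$\sigma^\epsilon=\sigma,\qquad\beta^\epsilon=a_1+\sigma^2G^\epsilon_x,\qquad\gamma^\epsilon=a_0+a_1G^\epsilon_x+\tfrac12\sigma^2\big(G^\epsilon_{xx}+(G^\epsilon_x)^2\big).$$
They are bounded and Lipschitz in $x$, uniformly in $\epsilon$, and continuous in $t$ uniformly in $x$. They converge uniformly as $\epsilon\to0$.

*Step 2: the clock.* Let $\tau^\epsilon_t(r)=\min\{u\ge0:c^\epsilon_u\ge c^\epsilon_t-r\}$. The Feynman–Kac formula, after the time change $r=c^\epsilon_t-c^\epsilon_{t-u}$, reads
$$v^\epsilon(t,x)=\mathbb E\Big[\varrho_0(\zeta_{c^\epsilon_t})\exp\int_0^{c^\epsilon_t}\gamma^\epsilon(\tau^\epsilon_t(r),\zeta_r)\,dr\Big]. \tag{4.2}$$
Here $\zeta_0=x$ and, for an auxiliary Brownian motion $w$,
$$d\zeta_r=\sigma^\epsilon(\tau_t^\epsilon(r),\zeta_r)\,dw_r+\beta^\epsilon(\tau_t^\epsilon(r),\zeta_r)\,dr.$$
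Define $v$ and $\tau$ by the same formulas with the limiting coefficients and clock.

*Step 3: the limit.* Let $(t_\epsilon,x_\epsilon)\to(t,x)$. For $r>0$, we have $\tau^\epsilon_{t_\epsilon}(r)\to\tau_t(r)$ unless $c$ takes the value $c_t-r$ on a whole interval. This excludes only countably many $r$. So the coefficients in (4.2) converge boundedly for almost every $r$, uniformly in space.

Doob's inequality and Gronwall's lemma show that the processes $\zeta$ converge in $L^2$, uniformly on bounded time intervals. Bounded convergence gives $v^\epsilon(t_\epsilon,x_\epsilon)\to v(t,x)$. Therefore $v$ is continuous and $v^\epsilon\to v$ locally uniformly. Thus $\varrho=e^Gv$ is the required solution, and (4.2) gives the bound. $\square$

This contains [CCI, Theorem 6.5]. Their assumptions on the regularity of $\dot c$ and the convergence of $\dot c^\epsilon$ are not needed. The dependence of $C$ on the driver is present in their proof too, and is unavoidable: if $f=1$ and $\sigma=0$, then $\varrho=e^{W_t-t/2}\varrho_0$.

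## 5. Regularity of the conditional distribution

### 5.1 Conditions and the reference measure

The dimensions are again arbitrary. We identify $S\in\mathbb R^{d_X}$ with $(S,0)$. Then $g_i=\sigma_i$ for $i\le d_B$, while bracketing with the remaining $g_i$ differentiates in $y$. So the brackets below are those of [CCI, Condition 7.3].

**Condition 5.1.** We have $\sigma,f\in C_b^\infty$. There are constants $N\ge1$ and $a>0$ such that, almost surely, every unit vector $v\in\mathbb R^{d_X}$ satisfies $|v\cdot S(z_0)|\ge a$ for some
$$S=[g_{i_1},[\dots,[g_{i_n},g_i]\dots]],\qquad0\le n\le N,\quad i\le d_B.$$

A *ramp* on $[s,t]$ is a continuous non-decreasing function that equals $0$ on $[0,s]$ and $1$ on $[t,T]$.

**Condition 5.2.** There are $\alpha,\nu>0$ such that:

- (a) every $[s,t]$ carries a ramp $\ell$ with $\|\ell\|_{\mathfrak H}\le C(t-s)^{-\alpha}$;
- (b) $\mathbb E\|\mathbf I\|_{p;[0,\delta]}^k\le C_k\delta^{\nu k}$ for all $k\ge1$ and $\delta\le T$.

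For deterministic $x_0$, Condition 5.1 is exactly the partial Hörmander condition of [CCI]. Appendix A verifies Condition 5.2 for both types of fractional Brownian motion, and under the hypotheses of [CHLT].

From now on $V$ is the Brownian motion underlying $U$, constructed on an extension of the probability space if necessary. Put
$$W=V+\int_0^\cdot f(Z_s)\,ds,\qquad\Lambda_t=\exp\Big(\int_0^tf(Z_s)\cdot dW_s-\tfrac12\int_0^t|f(Z_s)|^2\,ds\Big),$$
and $d\mathbb Q=\Lambda_T^{-1}d\mathbb P$. Apply Girsanov's theorem in the filtration $\sigma(x_0,B,V_s:s\le t)$. Under $\mathbb Q$, $W$ is a Brownian motion independent of $(x_0,B)$, whose law is unchanged, and $Y_t=\int_0^tK(t,s)\,dW_s$.

Hence $J=(B,Y)$ has under $\mathbb Q$ the law that $I$ has under $\mathbb P$. By Lemma 3.2 and (G1), $dZ=g(Z)\,d\mathbf J$. Bayes' formula gives
$$\pi_t(\phi)=\frac{\mathbb E^{\mathbb Q}[\phi(X_t)\Lambda_t\mid\mathcal Y_t]}{\mathbb E^{\mathbb Q}[\Lambda_t\mid\mathcal Y_t]}. \tag{5.1}$$
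Until the end of the section, expectations are taken under $\mathbb Q$.

### 5.2 Variations of the flow

Let $\Phi_s=\Phi_{0,s}$ be the flow of $\mathbf x$. For a vector field $S$, write $S^s=\Phi_s^*S=(D\Phi_s)^{-1}S\circ\Phi_s$. If $h$ has bounded variation, the flow of $T_h\mathbf x$ is $\Phi_s\circ\chi_s$, where
$$d\chi_u=\sum_ig_i^u(\chi_u)\,dh^i_u,\qquad\chi_0=\mathrm{Id}. \tag{5.2}$$
This is the chain rule for smooth $\mathbf x$, and it extends by (R2) and (R3). In particular, the derivative of $Z_t$ along $T_{\xi h}\mathbf x$ at $\xi=0$ is
$$\partial_hZ_t=D\Phi_t(z_0)\sum_i\int_0^tg_i^u(z_0)\,dh^i_u. \tag{5.3}$$
Note that $D\Phi_t$ preserves $\mathbb R^{d_X}\times\{0\}$.

**Lemma 5.3.** Compute all pull-backs along $T_{\xi h}\mathbf x$. Then $\xi\mapsto S^s(z_0)$ is smooth, and
$$\frac{d^n}{d\xi^n}S^s=n!\sum_{i_1,\dots,i_n}\int_{0<u_1<\dots<u_n<s}[g_{i_1}^{u_1},[\dots,[g_{i_n}^{u_n},S^s]\dots]]\,dh^{i_1}_{u_1}\cdots dh^{i_n}_{u_n}.$$

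*Proof.* Since translations form a group, it suffices to treat $\xi=0$. Apply (5.2) with $\xi h$ in place of $h$. The flow $\chi$ is smooth in $\xi$, and the perturbed pull-back is $\chi_s^*(S^s)$. For any fixed field $R$,
$$\chi_s^*R=R+\xi\sum_i\int_0^s\chi_u^*[g_i^u,R]\,dh_u^i.$$
Iterate this identity $n+1$ times, starting from $R=S^s$, and read off the coefficient of $\xi^n$. $\square$

Now take $\mathbf x=\mathbf J$. Faà di Bruno's formula is linear in the derivatives of the outer function. Composing the flows over the pieces in (G2), and using (R3), therefore gives
$$\Theta_n:=\sup_{s\le T}\big(\|D\Phi_s\|_{C_b^n}+\|D(\Phi_s^{-1})\|_{C_b^n}\big)\le C_n^{\,\mathcal N}. \tag{5.4}$$
In particular, $\Theta_n$ has all moments.

### 5.3 Non-degeneracy

We need the following classical estimate; see [CCW].

**Lemma 5.4.** If $n\ge1$ and $|u^{(n)}|\ge a$ on a compact interval, then $\operatorname{Leb}\{|u|\le\epsilon\}\le C_n(\epsilon/a)^{1/n}$.

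*Proof.* If this set has measure $\mu>0$, it contains $n+1$ points at mutual distances at least $\mu/n$. The divided difference of $u$ at these points has modulus at most $(n+1)\epsilon(n/\mu)^n$. By the mean value theorem, its modulus is at least $a/n!$. $\square$

Each application of this lemma yields a small power of $\epsilon$. Causality lets us multiply these gains over consecutive time intervals.

**Proposition 5.5.** Fix $t\in(0,T]$ and $M\ge1$. There are $m$ and $C$ with the following property. For every sufficiently small $\epsilon$, there are deterministic $h_1,\dots,h_m\in\mathfrak H$, acting on the $B$-coordinates only, of total variation $1$ and norm at most $1/\epsilon$, such that
$$\mathbb Q\Big(\min_{|v|=1}\max_l|v\cdot\partial_{h_l}X_t|\le\epsilon^2\Big)\le C\epsilon^M.$$

*Proof.* We condition on $x_0$; no constant will depend on it. Fix an integer $k\ge4N(M+d_X)$, and put $r=\epsilon^{1/(2N)}$ and $\delta=r^{1/\alpha}$. For small $\epsilon$ we have $\delta<t$.

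*Step 1: the directions.* Cut $[0,\delta]$ into $k$ equal blocks, and each block into $N+1$ equal cells. Let $\ell_{j,l}$ be a ramp on cell $l$ of block $j$, with $\|\ell_{j,l}\|_{\mathfrak H}\le C/r$. Our directions are the paths $\ell_{j,N+1}e_i$ with $j\le k$ and $i\le d_B$. Set
$$F_{j,i}(\mathbf x)=\int g_i^u(z_0)\,d\ell_{j,N+1}(u)\in\mathbb R^{d_X}.$$
By (5.3), the corresponding derivative of $X_t$ is $D\Phi_t(z_0)F_{j,i}(\mathbf J)$. By (5.4), $|D\Phi_t(z_0)^{-1}|\le1/\epsilon$ outside an event of probability $O(\epsilon^M)$. It therefore suffices to prove
$$\mathbb Q\Big(\min_{|v|=1}\max_{j,i}|v\cdot F_{j,i}(\mathbf J)|\le\epsilon\Big)\le C\epsilon^M. \tag{5.5}$$

*Step 2: a large derivative.* Fix a unit vector $v$, and choose $S,n,i_1,\dots,i_n,i$ from Condition 5.1. For $\theta\in\{\pm1\}^n$ put
$$\gamma_j=\sum_{l=1}^n\theta_l\,\ell_{j,l}\,e_{i_l}.$$
Lemma 5.3 expresses $\frac{d^n}{d\xi^n}\,v\cdot F_{j,i}(T_{\xi\gamma_j}\mathbf x)$ at $\xi=0$ as an integral of brackets of pulled-back fields.

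First replace each pulled-back field by the original field. The result is a homogeneous polynomial $P(\theta)$ of degree $n$. As the cells are consecutive, its coefficient of $\theta_1\cdots\theta_n$ is $n!\,v\cdot S(z_0)$. This coefficient is the average of $\theta_1\cdots\theta_nP(\theta)$ over all signs. We may therefore choose $\theta$, for each $j$, so that $|P(\theta)|\ge a$.

By (R3), there is $\eta>0$, independent of $\epsilon$, such that if $\|\mathbf x\|_{p;[0,\delta]}\le\eta$ the replacement changes each bracket by at most $a/(2N^N)$. The total variation of $\gamma_j$ is $n\le N$. Thus
$$\Big|\frac{d^n}{d\xi^n}\Big|_{\xi=0}v\cdot F_{j,i}(T_{\xi\gamma_j}\mathbf x)\Big|\ge\frac a2\qquad\text{whenever }\|\mathbf x\|_{p;[0,\delta]}\le\eta. \tag{5.6}$$
On this ball, all the $|F_{j,i}|$ are bounded by a constant $C_0$.

*Step 3: multiplying the gains.* By (R2), choose $\eta'\le\eta$ so that $\|T_h\mathbf x\|_{p;[0,\delta]}\le\eta$ whenever $\|\mathbf x\|_{p;[0,\delta]}\le\eta'$ and $\|h\|_1\le\eta'$. Define
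$$\mathcal E_v=\big\{\mathbf x:\ \|\mathbf x\|_{p;[0,\delta]}\le\eta',\ \ |v\cdot F_{j,i}(\mathbf x)|\le(1+C_0)\epsilon\text{ for all }j\big\}.$$
If $n=0$, this set is empty for small $\epsilon$, by (5.6). Suppose $n\ge1$. For $\xi\in[0,r]^k$ write $\mathbf x^\xi=T_{\sum_j\xi_j\gamma_j}\mathbf x$.

If one of these translates lies in $\mathcal E_v$, then all of them have norm at most $\eta$ on $[0,\delta]$, provided $kNr\le\eta'$. So (5.6) holds throughout the cube. The quantity $F_{j,i}(\mathbf x^\xi)$ depends only on $\xi_1,\dots,\xi_j$. Given $\xi_1,\dots,\xi_{j-1}$, Lemma 5.4 shows that the $j$-th constraint confines $\xi_j$ to a set of measure at most $C\epsilon^{1/N}=Cr^2$. Integrating in the order $\xi_k,\dots,\xi_1$ gives, for every $\mathbf x$,
$$r^{-k}\operatorname{Leb}\{\xi\in[0,r]^k:\mathbf x^\xi\in\mathcal E_v\}\le Cr^k. \tag{5.7}$$

*Step 4: averaging.* The shifts $\sum_j\xi_j\gamma_j$ have Cameron–Martin norm at most $C$. By (G1) and Cauchy–Schwarz,
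$$\mathbb Q(\mathbf J\in\mathcal E_v)^2\le C\,\mathbb Q(\mathbf J^\xi\in\mathcal E_v).$$
Averaging over $\xi$ and using (5.7), we get $\mathbb Q(\mathbf J\in\mathcal E_v)\le Cr^{k/2}=C\epsilon^{k/(4N)}$.

Take an $\epsilon$-net of the unit sphere with at most $C\epsilon^{-d_X}$ points. On the event in (5.5), either $\mathbf J\in\mathcal E_v$ for some $v$ in the net, or $\|\mathbf J\|_{p;[0,\delta]}>\eta'$. The first alternative has probability $O(\epsilon^M)$ by the choice of $k$. The second does too, by Condition 5.2(b) and Markov's inequality. $\square$

### 5.4 Existence of a smooth density

The partial Malliavin matrix $\Upsilon_t$ is characterised by
$$v^\top\Upsilon_tv=\sup|v\cdot\partial_hX_t|^2,$$
where the supremum is over the unit ball of $\mathfrak H$ in the $B$-coordinates.

**Theorem 5.6.** Assume Conditions 2.1, 5.1 and 5.2, and let $t\in(0,T]$. Then $(\det\Upsilon_t)^{-1}$ has all moments, under both $\mathbb Q$ and $\mathbb P$. Almost surely, $\pi_t$ has a $C^\infty$ density.

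*Proof.* Proposition 5.5 gives $\mathbb Q(\lambda_{\min}(\Upsilon_t)\le\epsilon^6)\le C_M\epsilon^M$ for every $M$. Since $\Lambda_T$ has all moments, the first assertion follows.

*Step 1: integration by parts.* Take $h_1,\dots,h_m$ from Proposition 5.5. For a functional $F$ of $(x_0,B,W)$, let $F^\xi$ be obtained by replacing $B$ with $B+\sum_l\xi_lh_l$. Call $F$ *regular* if $\xi\mapsto F^\xi$ is smooth with values in every $L^r(\mathbb Q)$, $r<\infty$. Write $\partial_lF$ for its derivatives at $0$, which are again regular. Differentiating the Cameron–Martin formula in $B$ gives
$$\mathbb E[\partial_lF\mid W]=\mathbb E[F\,B(h_l)\mid W]. \tag{5.8}$$

By (5.2), each $\xi$-derivative of $Z_s^\xi$ at $0$ is bounded by a polynomial in some $\Theta_n$. The bound is uniform in $s$ and in the $h_l$, because these have total variation $1$. By (G1), the derivatives at other points have moments bounded locally uniformly in $\xi$. Hence $Z_s$ is regular, uniformly in $s$.

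The Burkholder–Davis–Gundy inequality then shows that $\log\Lambda_t$ is regular. So is $\Lambda_t$, since $f$ is bounded and the moments of $\Lambda_t^\xi$ are therefore bounded in $\xi$. The moments of all derivatives of $X_t$ and $\Lambda_t$ at $0$ are bounded independently of $\epsilon$.

*Step 2: Fourier decay.* Let $M$ be an integer, let $\lambda=|\lambda|v$ with $|\lambda|$ large, and take $\epsilon=|\lambda|^{-1/9}$. Choose a smooth $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$\Gamma=\sum_l(v\cdot\partial_lX_t)^2,\qquad R=\Lambda_t\,\psi(\Gamma/\epsilon^4),\qquad\mathcal LF=\sum_l\big(B(h_l)-\partial_l\big)\Big(F\,\frac{v\cdot\partial_lX_t}{\Gamma}\Big).$$
Proposition 5.5 and Cauchy–Schwarz give $\mathbb E|\Lambda_t-R|\le C\epsilon^{M/2}$. Applying (5.8) $M$ times yields
$$\mathbb E[e^{i\lambda\cdot X_t}R\mid W]=(i|\lambda|)^{-M}\,\mathbb E[e^{i\lambda\cdot X_t}\mathcal L^MR\mid W].$$

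Every term of $\mathcal L^MR$ vanishes unless $\Gamma\ge\epsilon^4/2$. Each application of $\mathcal L$ divides once by $\Gamma$, at a cost of $\epsilon^{-4}$. It then either multiplies by $B(h_l)$, at a cost of $\epsilon^{-1}$, or differentiates once, at a cost of at most $\epsilon^{-4}$. By Hölder's inequality, $\mathbb E|\mathcal L^MR|\le C\epsilon^{-8M}$.

Since $\mathcal Y_t$ is contained in the completion of $\sigma(W)$, we conclude that
$$\mathbb E\big|\mathbb E[e^{i\lambda\cdot X_t}\Lambda_t\mid\mathcal Y_t]\big|\le C\big(\epsilon^{M/2}+|\lambda|^{-M}\epsilon^{-8M}\big)\le C_M|\lambda|^{-M/18}.$$
As $M$ is arbitrary, (5.1) and Fubini's theorem show that, almost surely, $\int(1+|\lambda|)^n|\widehat\pi_t(\lambda)|\,d\lambda<\infty$ for all $n$. Fourier inversion completes the proof. $\square$

## Appendix A. Verification of the conditions

**Type I and Type II fractional Brownian motion, $H>1/4$.** Condition 5.2(b) holds with $\nu=H$ by self-similarity. For both processes, $\mathfrak H=I_{0+}^{H+1/2}(L^2)$ up to equivalence of norms, where $I_{0+}^{\,\cdot}$ denotes fractional integration [DU]. A smooth ramp satisfies $\ell=I_{0+}^{H+1/2}I_{0+}^{3/2-H}\ell''$, so $\|\ell\|_{\mathfrak H}\le C\|\ell''\|_{L^2}$. Thus (a) holds with $\alpha=2$.

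**Condition 7.4(A) of [CCI].** As printed, this condition conditions on $\sigma$-fields containing $I_s$ and $I_t$, so the variance in it vanishes. We read it as Conditions 2 and 3 of [CHLT], whose results [CCI] invoke.

For one component of $I$, let $\mathcal O$ be generated by the increments in $[0,s]$ and in $[t,T]$. Those conditions give
$$\operatorname{Var}(I_{s,t}\mid\mathcal O)\ge c(t-s)^{\alpha'},\qquad\operatorname{Cov}(I_{s,t},I_{u,u'}\mid\mathcal O)\ge0\quad\text{for }[u,u']\subset[s,t].$$
Put $\zeta=I_{s,t}-\mathbb E[I_{s,t}\mid\mathcal O]$ and $\ell(u)=\mathbb E[\zeta I_u]/\mathbb E\zeta^2$. Then $\ell$ is a ramp of norm $(\mathbb E\zeta^2)^{-1/2}$, so (a) holds with $\alpha=\alpha'/2$.

Part (b) follows from the Hölder-controlled covariance assumed in [CHLT], under which the $1/p$-Hölder norm of $\mathbf I$ has Gaussian tails. This Hölder regularity is used, though not listed as a hypothesis, in the proof of [CCI, Proposition 7.9].

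**Condition 7.4(B) of [CCI].** This asks that, on every interval $[s,t]$,
$$\|\varphi\|_\infty\le C(t-s)^{-\eta}\Big\|\int_s^t\varphi\,dI\Big\|_{L^2(\Omega)}^\vartheta\|\varphi\|_{C^\gamma}^{1-\vartheta},\qquad\text{with }\ \frac\eta\vartheta+\frac{\gamma(1-\vartheta)}\vartheta<\frac2p\wedge1.$$
It is never satisfied, so nothing is lost by omitting it. Indeed, $\mathbb E\|I\|_p^p<\infty$. So for each $\delta=T/n$ there is an interval of length $\delta$ on which the oscillation of $I$ has $L^p$ norm $O(\delta^{1/p})$. Recall that the $L^p$ and $L^2$ norms of a Gaussian variable are comparable.

Taking $\varphi=1$ on that interval forces $\eta/\vartheta\ge1/p$. Taking a rescaled bump supported there, viewed as a function on $[0,T]$, forces $\gamma(1-\vartheta)/\vartheta\ge1/p$. The sum is therefore at least $2/p$.

## Appendix B. Two counterexamples

**Example B.1 (An almost sure spanning condition is not enough).** Take scalar Brownian noises, $f=0$ and $\sigma(x,y)=\tanh x$. Let $x_0=4^{-n}$ with probability $2^{-n}$, for $n\ge1$. Then $\sigma(x_0)\ne0$ almost surely, so [CCI, Condition 7.3] holds.

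Here $\pi_t$ is the law of $X_t$, and $|X_t|\le|x_0|e^{|B_t|}$. Hence
$$\pi_t\big([-e4^{-n},e4^{-n}]\big)\ge2^{-n}\,\mathbb P(|B_t|\le1).$$
So $\pi_t$ has no locally bounded density. A quantitative bound such as the one in Condition 5.1 is therefore necessary for random $x_0$.

**Example B.2 (The Zakai solution need not be the filter).** Take fractional Brownian noises with $H>1/2$, $\sigma=1$, $f=\cos x$ and $x_0\sim N(0,1)$. Then $X=x_0+B$ and $c_t=t^{2H}$. Let $M$ be a Brownian motion run with the clock $c$, independent of $(x_0,W)$. Put $X'=x_0+M$, and let $\Lambda'$ be the likelihood formed with $X'$ in place of $X$.

Choose $c^\epsilon=c$ in (4.1), and freeze the path $W^\epsilon$. The Feynman–Kac formula gives
$$\varrho^\epsilon(t,x)=\mathbb E\Big[\varrho_0(x-M_t)\exp\int_0^t\big(\dot W^\epsilon_sf-\tfrac12f^2\big)(x-M_t+M_s)\,ds\Big].$$
Integrating against $\phi\in C_c(\mathbb R)$ and translating $x$ by $M_t$, we obtain
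$$\int\phi\,\varrho^\epsilon(t,\cdot)=\mathbb E\Big[\phi(X'_t)\exp\Big(\int_0^tf(X'_s)\,dW^\epsilon_s-\tfrac12\int_0^tf(X'_s)^2\,ds\Big)\Big].$$
Integrate by parts in the exponent, as in [Cl]. Since $f(X')$ is a semimartingale with bounded characteristics, the exponent converges in probability with bounded exponential moments. In the limit,
$$\int\phi\,\varrho(t,\cdot)=\mathbb E^{\mathbb Q}[\phi(X'_t)\Lambda'_t\mid W].$$

Suppose this equalled the unnormalised filter $\mathbb E^{\mathbb Q}[\phi(X_t)\Lambda_t\mid W]$. The equality would extend to $\phi=\cos$. Multiply by $W_s$ with $s\le t$, and take expectations. By Girsanov's theorem, $\mathbb E^{\mathbb Q}[\Lambda_tW_s\mid X]=\int_0^s\cos X_u\,du$, and likewise for $X'$. Differentiating in $s$ gives
$$\mathbb E[\cos X_t\cos X_s]=\mathbb E[\cos X'_t\cos X'_s].$$

The two sides equal $e^{-1-(c_s+c_t)/2}$ multiplied by $\cosh(1+\mathbb E[B_sB_t])$ and by $\cosh(1+c_s)$, respectively. But $\mathbb E[B_sB_t]>c_s$ for $0<s<t$, a contradiction. If the factors $\frac12$ in $\mathcal A^*$ are omitted, the identification already fails for $f=0$.

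Thus [CCI, Theorem 6.14] does not hold. The Gaussian integration by parts in their Proposition 6.12 omits the derivative of the likelihood, and the resulting equation filters the Markov process $X'$ instead of $X$.
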